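\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\lto}{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\bbZ{\mathbb Z}
\def\p{\phi}
\def\Si{\Sigma}

\title{Finite strings and their endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Krause's results relating finite strings,
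hereditary uniserial categories, and non-crossing partitions of types
$A$ and $B$. Linear and cyclic strings are treated together, by
working with endpoints in place of composition factors. Three of the
original statements need corrections, and these are supplied.
\end{abstract}

\maketitle

\section{Introduction}

The indecomposable nilpotent representations of a linearly or
cyclically oriented quiver are described by strings. Krause
\cite{Kr2021} organised these strings into a category. His main result
compares it with a category of hereditary uniserial categories and
exact functors. He then describes subobjects of strings, and thick
subcategories of representations, by non-crossing partitions of type
$A$ \cite{Kr1972} and type $B$ \cite{Re1997}.

In this note we derive these results from two observations. The first
is that a morphism of strings is an order preserving map on endpoints,
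and that the endpoints index the \emph{arrows} of the quiver. The
corresponding functor just composes the arrows in each fibre. This one
formula replaces the generators and relations, canonical
decompositions, and recollements of \cite{Kr2021}, and no
Auslander--Reiten theory is needed. The second observation is that the
subcategory belonging to a non-crossing partition consists of the
representations which invert, for each finite part, the path spanning
that part. So it is thick by the snake lemma. This classifies the thick
subcategories without finding their simple objects, without computing
any $\Hom$ or $\Ext$ group, and without using the comparison of
categories. Beyond basic facts on abelian categories and the Jordan
normal form, we quote only the list of hereditary uniserial categories
from \cite{AR1968}. As in \cite{Kr2021}, it serves only to identify the
objects in the comparison.

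Let us say exactly what is proved. Numbers and comments refer to the
arXiv version of \cite{Kr2021} dated 13 September 2021. Its Theorem~4.9
(the equivalence for linear strings) and Corollary~9.2 (thick
subcategories in both types) are proved as stated; see
Theorems~\ref{th:linear} and \ref{th:thick}. Its Theorems~6.6, 7.4, and
8.4 are false when taken literally, so we prove corrected forms. In the
equivalence for all finite strings one has to adjust the class of
functors (Theorem~\ref{th:all}), and in the description of subobjects
one has to restrict the class of monomorphisms (Theorem~\ref{th:sub}).
The appendix contains a counterexample for each change, and it explains
how the definition of a morphism has to be read.

Finally, we turn to earlier work. The thick subcategories in type $A$
were classified by Ingalls and Thomas \cite{IT2009}. Ringel
\cite[\S4]{Ri2016} treats them via arcs representing their simple
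objects, and Dichev \cite{Di2009} studied the cyclic case. Further
proofs of the classification in type $B$ are due to Hanson and Reading
\cite{HR2025}, via McCammond--Sulway lattices, and to Cheng
\cite{Ch2026}, via derived categories. Our ingredients have precedents.
Partitions are read off from the endpoints of arcs in
\cite{GS2016,GZ2021}. Inverting a path amounts to passing to a
perpendicular category \cite{GL1991} or a universal localisation; see
\cite{Ma2013} for Nakayama algebras. Thus our second observation is an
elementary form of the link between perpendicular categories and the
Kreweras complement \cite{Ch2026,HK2016,Ri2016}. The first one rests on
the duality between ordinals and intervals \cite[VIII.7]{MM1994}, which
the appendix of \cite{Kr2021} applies to face and degeneracy maps; see
also \cite{DJW2019}. Periodic order preserving maps are familiar from
the cyclic category \cite{Co1983}.

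\section{Finite strings}

A \emph{connected string} $X$ of length $n$ is either the \emph{linear
string} $\Si_n$ ($n\ge0$), with set of \emph{endpoints}
$E_X=\{0,\ldots,n\}$, or the \emph{cyclic string} $\tilde\Si_n$
($n\ge1$), with $E_X=\bbZ$. By a \emph{translation} of $E_X$ we mean
the identity in the first case, and the addition of a multiple of $n$
in the second.

The elements of $X$ are the intervals $[a,b)$ with $a\le b$ in $E_X$,
taken up to translation, where all $[a,a)$ are identified with a base
point $*$. Our $[a,b)$ is written $(a,b-1)$ in \cite{Kr2021}. It has
length $\ell[a,b)=b-a$, and its composition factors are the
\emph{simple strings} $s_i=[i,i+1)$ with $a\le i<b$. It is
\emph{multiplicity free} if these are distinct, that is, if
$b-a\le n$. We set
\[[a,b)\,[b,c):=[a,c)\]
and leave all other products undefined.

A \emph{finite string} is a finite coproduct of connected strings as
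pointed sets, with products formed inside the summands. A
\emph{morphism} is a pointed map $\p$ such that
\begin{enumerate}
\item[(M1)] if $ss'$ is defined, then $\p(s)\p(s')$ is defined and
equals $\p(ss')$;
\item[(M2)] if $s$ is multiplicity free, then so is $\p(s)$.
\end{enumerate}
This gives the \emph{enlarged category of finite strings}. The
coproducts of linear strings form the \emph{category of finite
strings}, in which (M2) is vacuous. Any two elements of a connected
string are factors of a third, so a morphism maps each summand into a
single summand.

\begin{lem}\label{le:lift}
Let $X,Y$ be connected strings of lengths $m,n$. The non-zero morphisms
$X\to Y$ are the maps $[a,b)\mapsto[f(a),f(b))$, where
$f\colon E_X\to E_Y$ is order preserving and not constant, and either
\begin{enumerate}
\item $X$ is linear and $f(m)-f(0)\le n$, or
\item $X$ and $Y$ are cyclic and $f(a+m)=f(a)+n$ for all $a$.
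\end{enumerate}
The morphism determines $f$ up to a translation of $E_Y$.
\end{lem}

\begin{proof}
Each such $f$ clearly gives a morphism. Conversely, let $\p$ be a
morphism with $\p[u,v)=[x,y)\neq*$. Lengths add up in products, so there
is a unique $f\colon E_X\to\bbZ$ with $f(u)=x$ and
$f(b)-f(a)=\ell(\p[a,b))$ for all $a\le b$. Given $a\le b$, choose
$c\le a,u$ and $d\ge b,v$ in $E_X$. Then
\[\p[c,u)\,\p[u,v)\,\p[v,d)=\p[c,d)=\p[c,a)\,\p[a,b)\,\p[b,d).\]
The first equality gives $\p[c,d)=[f(c),f(d))$, and then the second
gives $\p[a,b)=[f(a),f(b))$. Any map inducing $\p$ has the same
differences as $f$ and sends $u$ to a translate of $x$, whence
uniqueness. We have $f(m)-f(0)\le n$ by (M2). If $X$ is cyclic, then
$a\mapsto f(a+m)$ also induces $\p$ and so is a translate of $f$. It
differs from $f$ since $f$ is not constant, and (2) follows.
\end{proof}

We call $f$ a \emph{lift} of the morphism. The morphism and its lift
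are \emph{closing} if $X$ is linear, $Y$ is cyclic, and $f(m)-f(0)=n$.

\section{Representations}

Fix a field $k$. For a connected string $X$ let $\A(X)$ be the category
of chains
\[\mu_a\colon M(a)\lto M(a-1)\qquad(a\in E_X)\]
of linear maps between finite dimensional spaces, subject to the
following condition. For $X=\Si_n$ we require $M(n)=0=M(-1)$. For
$X=\tilde\Si_n$ we require that objects and morphisms are $n$-periodic
and that long composites of the $\mu_a$ vanish. These are the
categories $\A_n$ and $\tilde\A_n$ of \cite{Kr2021}. In the cyclic case
the composites $M(i)\to M(i-n)=M(i)$ form a natural nilpotent
endomorphism $t_M$; in the linear case put $t_M=0$. A functor $F$
\emph{commutes with $t$} if $F(t_M)=t_{FM}$ for all $M$. For a finite
string we set $\A(\coprod X_\alpha)=\prod\A(X_\alpha)$.

The representation $M_{[a,b)}$ has a basis of vectors $e_i$
($a\le i<b$), with $e_i$ at the vertex $i$, and the arrows act by
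$e_i\mapsto e_{i-1}$. Here $e_i:=0$ for all other $i\in\bbZ$. By the
graded Jordan normal form, the $M_s$ with $s\neq*$ represent the
isomorphism classes of indecomposable objects. The subobjects of
$M_{[a,c)}$ are the $M_{[a,b)}$ with $a\le b\le c$. Therefore
\begin{equation}\label{eq:ses}
\text{there is an exact sequence }0\to M_s\to M_{s''}\to M_{s'}\to0
\iff s''=ss'.
\end{equation}
Moreover, $s\neq*$ is multiplicity free if and only if $\End(M_s)=k$,
since $t_{M_s}\neq0$ for all other $s$.

Following \cite{Kr2021}, consider these properties of a $k$-linear
abelian category: (Ab1) it is not a product of two non-zero categories;
(Ab2) its objects have finite length and it has finitely many simples;
(Ab3) $\Ext^2=0$; (Ab4) its indecomposables are uniserial; (Ab5) its
simples have endomorphism ring $k$; (Ab6) it has finitely many
indecomposables. We use the following classical result \cite{AR1968}.
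\emph{Up to $k$-linear equivalence, the categories satisfying
\textup{(Ab2)--(Ab5)} are the finite products of categories $\A_n$ and
$\tilde\A_n$, and those satisfying \textup{(Ab1)--(Ab6)} are the
$\A_n$.}

All functors between abelian categories will be $k$-linear and exact.
Such a functor $F\colon\A\to\B$ induces a functor
$\bar F\colon\A/\Ker F\to\B$ on the Serre quotient. We call $F$
\emph{homological} if $\bar F$ is bijective on $\Ext^i$ for all
$i\ge0$; these are the functors admitting a homological factorisation
in \cite{Kr2021}. For connected $\A$ we call $F$ \emph{admissible} if
$\bar F$ is fully faithful. In general, $F$ is admissible if its
restriction to each connected factor is.

Now let $f$ be a lift of a morphism $\p\colon X\to Y$ as in
Lemma~\ref{le:lift}. For $j\in\bbZ$ set
$g(j):=\max\{a\in E_X\mid f(a)\le j\}$, with $\max\varnothing:=-1$. Thus
\begin{equation}\label{eq:adj}
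a\le g(j)\iff f(a)\le j\qquad(a\in E_X,\ j\in\bbZ).
\end{equation}
Define an exact functor $f_!\colon\A(X)\to\A(Y)$ by
\[(f_!M)(j):=M(g(j)).\]
The $j$th arrow of $f_!M$ is the composite of the $\mu_a$ with
$f(a)=j$. When $X$ is linear and $Y$ is cyclic, we make this chain
periodic by taking the direct sum over each residue class modulo $n$;
at most one summand is non-zero. Translating $f$ does not change $f_!$,
so we also write $\p_!$, and we put $\p_!=0$ for the zero morphism. From
\eqref{eq:adj} we read off that
\begin{equation}\label{eq:funct}
\p_!M_s\cong M_{\p(s)}\qquad\text{and}\qquad(\psi\p)_!\cong\psi_!\p_!.
\end{equation}
Also, $\p_!$ commutes with $t$. For cyclic $X$ this holds because
$g(j-n)=g(j)-m$, and for linear $X$ because $t$ vanishes on $M_s$ and
$M_{\p(s)}$.

\begin{lem}\label{le:functor}
The functor $f_!$ is admissible, and it is homological if and only if
$f$ is not closing. If $f$ is injective, then $f_!$ is fully faithful.
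If $f$ is surjective, then $f_!$ identifies $\A(X)/\Ker f_!$ with
$\A(Y)$.
\end{lem}

\begin{proof}
The image of $f$ is, after renumbering, the set of endpoints of a
connected string. So $f$ is a surjective lift followed by an injective
one, and it suffices to treat these two cases.

Let $f$ be surjective. Then $g$ restricts to a lift $E_Y\to E_X$ with
$fg=\id$, so $f_!g_!\cong\id$. We have $(g_!f_!M)(i)=M(i')$, where $i'$
is the largest value of $g$ not exceeding $i$. The maps $M(i)\to M(i')$
form a natural morphism $M\to g_!f_!M$, which $f_!$ sends to an
identity. It is therefore invertible in $\A(X)/\Ker f_!$, and $g_!$
provides the required quasi-inverse.

Let $f$ be injective. Then $f_!$ moves $\mu_a$ to the position $f(a)$
and its translates, and fills the remaining positions with identities.
(If $f$ is closing, the zero maps $\mu_0$ and $\mu_m$ merge into one
zero map.) Thus $f_!$ is fully faithful. If $f$ is not closing, the
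essential image consists of the $N$ whose arrows in those remaining
positions are invertible and which, for linear $X$, satisfy
$N(f(m))=0$. This class is closed under extensions, so $f_!$ is
bijective on $\Ext^1$; the higher $\Ext$ groups vanish. If $f$ is
closing, then the projective object $M_{[0,m)}$ is sent to some
$M_{[a,a+n)}$, which has the non-split self-extension $M_{[a,a+2n)}$.
\end{proof}

The next lemma is an instance of the usual Yoneda argument.

\begin{lem}\label{le:rigid}
Let $X$ be connected, and let $G\colon\A(X)\to\A(X)$ commute with $t$
and satisfy $GM\cong M$ for each object $M$. Then $G\cong\id$.
\end{lem}

\begin{proof}
Let $n$ be the length of $X$ and fix $0\le i<n$. The objects
$P_a=M_{[a,i+1)}$ ($a\le i$) form a tower of epimorphisms, and
evaluation at $e_i$ gives $\varinjlim\Hom(P_a,M)\cong M(i)$. Choose
compatible vectors $v_a\in(GP_a)(i)$, starting with $v_i\neq0$. Then
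$h\mapsto G(h)(v_a)$ defines a natural map $M(i)\to(GM)(i)$. It is
bijective for simple $M$, hence for all $M$ by the five lemma. So we may
assume that $G$ changes only the arrows of each representation.

Let $0<i<n$, or $0<i\le n$ if $X$ is cyclic. The new arrow
$M(i)\to M(i-1)$ is natural in $M$ and so is determined by its values on
the vectors $e_i\in M_{[a,i+1)}$. Hence it equals $u_i\mu_i$ for some
$u_i\in k[[t]]$. This power series is a unit, since $GM_{[i-1,i+1)}$ is
not semisimple. In the cyclic case $u_1\cdots u_n=1$, since $G$ commutes
with $t$. Thus multiplication by $u_1\cdots u_i$ at the vertex $i$ is a
natural isomorphism $GM\to M$.
\end{proof}

\begin{prop}\label{pr:functor}
Let $X$ be a connected string, $Y$ a finite string, and
$F\colon\A(X)\to\A(Y)$ admissible. There is a unique morphism
$\p\colon X\to Y$ with $FM_s\cong M_{\p(s)}$ for all $s$. If $F$
commutes with $t$, which is automatic for linear $X$, then
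$F\cong\p_!$.
\end{prop}

\begin{proof}
We may assume $F\neq0$. Let $p$ be the surjective lift that identifies
$i$ with $i+1$ precisely when $FM_{s_i}=0$. Then $\Ker F=\Ker p_!$,
since both Serre subcategories contain the same simple objects. By
Lemma~\ref{le:functor} we have $F\cong F'p_!$ with $F'$ fully faithful,
and $F'$ commutes with $t$ if $F$ does. So we may assume that $F$ is
fully faithful.

Then $F$ preserves endomorphism rings, hence indecomposables, and this
defines an injective map $\p$. It satisfies (M1) by \eqref{eq:ses}, and
(M2) because the condition $\End(M_s)=k$ is preserved. For linear $X$ it
follows that $t$ vanishes on the image of $F$, so $F$ commutes with $t$.
Finally, $F$ and $\p_!$ are fully faithful and agree on each object up
to isomorphism. Thus $F\cong\p_!G$ for a functor $G$ with $GM\cong M$
for all $M$. If $F$ commutes with $t$, then so does $G$, and
Lemma~\ref{le:rigid} applies.
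\end{proof}

\begin{thm}\label{th:linear}
The assignment $\Si_n\mapsto\A_n$ is an equivalence from the category of
connected linear strings to the category of $k$-linear abelian
categories satisfying \emph{(Ab1)--(Ab6)}, whose morphisms are the
homological functors up to natural isomorphism.
\end{thm}

\begin{proof}
No morphism between linear strings is closing. So $\p\mapsto\p_!$ is a
well defined functor by \eqref{eq:funct} and Lemma~\ref{le:functor}. It
is fully faithful by Proposition~\ref{pr:functor}, and essentially
surjective by \cite{AR1968}.
\end{proof}

For each category satisfying (Ab2)--(Ab5) we fix an equivalence with
some $\A(X)$ and use it to define $t$.

\begin{thm}\label{th:all}
The assignment $X\mapsto\A(X)$ is an equivalence from the enlarged
category of finite strings to the category of $k$-linear abelian
categories satisfying \emph{(Ab2)--(Ab5)}, whose morphisms are the
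admissible functors commuting with $t$, up to natural isomorphism. A
morphism between connected strings corresponds to a homological functor
if and only if it is not closing.
\end{thm}

\begin{proof}
On both sides a morphism amounts to an arbitrary family of morphisms
defined on the connected components of its source. So the assertion
follows again from \eqref{eq:funct}, Lemma~\ref{le:functor},
Proposition~\ref{pr:functor}, and \cite{AR1968}.
\end{proof}

\section{Non-crossing partitions}

From now on $X$ is a connected string. Given a partition of a totally
ordered set, write $a\sim b$ when $a$ and $b$ lie in the same part. The
partition is \emph{non-crossing} if $a<b<c<d$, $a\sim c$, and $b\sim d$
imply $b\sim c$. Let $\NC(X)$ be the set of translation invariant
non-crossing partitions of $E_X$, ordered by refinement. It is a lattice
because both conditions pass to intersections of equivalence relations.

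By definition $\NC(\Si_n)=\NC(n+1)$. The lattice $\NC^B(n)$ consists of
the non-crossing partitions of the cycle $\bbZ/2n$ that are invariant
under adding $n$. Call a subset of $\bbZ$ or $\bbZ/2n$ \emph{short} if
it is contained in a set of $n$ consecutive points.

\begin{lem}\label{le:B}
For a partition in $\NC(\tilde\Si_n)$ or $\NC^B(n)$, at most one part
satisfies $B=B+n$, and all other parts are short. Reduction modulo $2n$
is an isomorphism $\NC(\tilde\Si_n)\cong\NC^B(n)$.
\end{lem}

\begin{proof}
Two distinct invariant parts would cross. Let $B\neq B+n$. In $\bbZ$,
elements $a,b\in B$ with $b\ge a+n$ are excluded by $a<a+n\le b<b+n$. On
the cycle, $B$ lies in an arc that starts at some $a\in B$ and avoids
$B+n$; this arc ends before $a+n$. So $B$ is short.

Consider all invariant partitions of this shape, crossing or not.
Reduction is a bijection between those of $\bbZ$ and those of
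$\bbZ/2n$: the inverse replaces an invariant part by its preimage, and a
short part by the short subsets of $\bbZ$ mapping onto it. Both maps
preserve refinement. In either setting, a crossing means that some part
meets, but is not contained in, the gap between two consecutive elements
of a short part (on the cycle, consecutive along its short arc). The
copies in $\bbZ$ of such a gap in $\bbZ/2n$ are more than $n$ apart,
while consecutive elements of a part in $\bbZ$ are at most $n$ apart.
Hence a part lies in one of these copies if and only if its reduction
lies in the gap. So crossings correspond to crossings.
\end{proof}

For a finite part $B$ set $B^-:=\min B-1$ and $B^+:=\max B$. The
following lemma is the key to the thick subcategories.

\begin{lem}\label{le:hull}
Let $P\in\NC(X)$ and $a\le b$ in $E_X$. Then $a\sim b$ if and only if,
for every finite part $B$, the set $\{a,\ldots,b-1\}$ contains both or
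neither of $B^-$ and $B^+$.
\end{lem}

\begin{proof}
The condition on $B$ says that its convex hull $\{B^-+1,\ldots,B^+\}$
contains both or neither of $a$ and $b$. An infinite part has hull
$\bbZ$ by Lemma~\ref{le:B}, so we may as well consider the hulls of all
parts. As $P$ is non-crossing, each hull is a union of parts. Thus
$a\sim b$ implies the condition. Conversely, the condition implies that
the parts of $a$ and $b$ lie in each other's hulls. So they have the
same minimum or are both infinite, and in either case they coincide.
\end{proof}

In our notation, a subset $T\subseteq X$ is \emph{thick} in the sense of
\cite{Kr2021} if it contains $*$, is closed under products, and
satisfies
\[[a,c),[b,d)\in T\implies[a,b),[b,c),[c,d)\in T\qquad(a\le b<c\le d).\]
For $P\in\NC(X)$ set $T(P):=\{[a,b)\mid a\sim b\}$.

\begin{lem}\label{le:subset}
The map $P\mapsto T(P)$ is an isomorphism from $\NC(X)$ to the poset of
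thick subsets of $X$.
\end{lem}

\begin{proof}
Subsets $T\ni*$ correspond to reflexive, symmetric, and translation
invariant relations on $E_X$. Closure under products, together with the
cases $a=b$ and $c=d$ above, says that $T$ contains all of
$[x,y),[y,z),[x,z)$ once it contains two of them. This is transitivity.
The remaining case $a<b<c<d$ is then the non-crossing condition.
\end{proof}

A morphism $\p\colon Z\to X$ is a \emph{thick embedding} if it
identifies $Z$, with its multiplication, with a thick subset of $X$.
That is, $\p$ is injective with thick image, and $ss'$ is defined
whenever $\p(s)\p(s')$ is. The subobject it represents is called
\emph{thick}. Recall that a subobject in any category is \emph{strict}
if it is the joint equaliser of a family of pairs of parallel morphisms.

\begin{thm}\label{th:sub}
The thick subobjects of $\Si_n$ form a lattice isomorphic to
$\NC(n+1)$, and those of $\tilde\Si_n$ form a lattice isomorphic to
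$\NC^B(n)$. The partition corresponding to $\p$ is generated by joining
the two endpoints of $\p(s)$ for each simple string $s$. In the category
of finite strings, the thick subobjects of $\Si_n$ are precisely the
strict ones.
\end{thm}

\begin{proof}
The inverse of a thick embedding $\p$, defined on its image, satisfies
(M1). It also satisfies (M2), since a repeated composition factor of $s$
yields one of $\p(s)$. Hence every morphism that lands in the image of
$\p$ factors through $\p$. So the thick subobjects are determined by
their images and ordered by inclusion of these.

Given $P\in\NC(X)$, choose one part $B$ from each translation orbit.
After renumbering, $B$ is the set of endpoints of a connected string
$Z_B$. This is linear if $B$ is finite, and otherwise cyclic of length
$|B/n\bbZ|$. The inclusion $B\to E_X$ induces a morphism by
Lemmas~\ref{le:lift} and \ref{le:B}. Then $\coprod Z_B\to X$ is a thick
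embedding with image $T(P)$, and it sends the simple strings to the
pairs of consecutive elements of the parts. The first two assertions now
follow from Lemmas~\ref{le:B} and \ref{le:subset}.

For the last assertion we must show that the thick subsets of $\Si_n$
are the joint equalisers of the underlying maps. Let $f,f'$ be lifts of
two parallel morphisms from $\Si_n$ to a coproduct of linear strings,
with values in the disjoint union of the sets of endpoints. (For a zero
morphism take a constant map.) The morphisms agree on $[a,b)$ if and only
if $a,b$ both lie in $D=\{x\mid f(x)=f'(x)\}$ or both lie in one fibre
of $(f,f')$. These fibres are intervals, so $D$ and the fibres outside
$D$ form a non-crossing partition. Thus equalisers and their
intersections are thick. Conversely, for $-1\le i\le n$ let
$\chi_i\colon\Si_n\to\Si_1$ be the morphism with $\chi_i[a,b)\neq*$
precisely when $a\le i<b$. By Lemma~\ref{le:hull}, $T(P)$ is the joint
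equaliser of the pairs $(\chi_{B^-},\chi_{B^+})$ with $B$ a part of $P$.
\end{proof}

\section{Thick subcategories}

A full additive subcategory is \emph{thick} if it is closed under direct
summands and contains all terms of a short exact sequence once it
contains two of them. The following proof uses only the list of
indecomposables and Lemmas~\ref{le:B} and \ref{le:hull}.

\begin{thm}\label{th:thick}
The lattice of thick subcategories of $\A_n$ is isomorphic to
$\NC(n+1)$, and that of $\tilde\A_n$ is isomorphic to $\NC^B(n)$. In
both cases $P\in\NC(X)$ corresponds to
\[\C(P):=\{M\mid M(B^+)\to M(B^-)\text{ is invertible for each finite
part }B\text{ of }P\},\]
and $M_{[a,b)}\in\C(P)$ if and only if $a\sim b$.
\end{thm}

\begin{proof}
The subcategory $\C(P)$ is thick by the snake lemma. For $M=M_{[a,b)}$
the map $M(B^+)\to M(B^-)$ is the direct sum of the maps
$ke_{C^+}\to ke_{C^-}$, where $C$ runs through the translates of $B$.
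Such a summand is invertible if and only if both or neither of $e_{C^+}$
and $e_{C^-}$ are zero. So Lemma~\ref{le:hull} gives the last assertion.
A thick subcategory is determined by its indecomposables, and therefore
$\C(P)\subseteq\C(P')$ if and only if $P\le P'$.

Now let $\C$ be any thick subcategory. Write $a\sim b$ and $b\sim a$
when $M_{[a,b)}\in\C$. This relation is translation invariant, and it is
an equivalence relation by \eqref{eq:ses}. For $a<b<c<d$ the evident
inclusions and projections form, with one sign, an exact sequence
\[0\lto M_{[a,c)}\lto M_{[a,d)}\oplus M_{[b,c)}\lto M_{[b,d)}\lto0.\]
So $a\sim c$ and $b\sim d$ imply $b\sim c$. We obtain $P\in\NC(X)$ with
$\C=\C(P)$.
\end{proof}

\begin{rem}
Let $\p\colon Z\to X$ be the thick embedding with image $T(P)$. Then
$\p_!$ is an equivalence from $\A(Z)$ to $\C(P)$. Indeed, it has the
right essential image by \eqref{eq:funct} and is fully faithful on each
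factor by Lemma~\ref{le:functor}. A non-zero map
$M_{[a,c)}\to M_{[b,d)}$ identifies a quotient with a subobject, so
$a\le b<c\le d$ after a translation. Inside $\C(P)$ this puts all four
endpoints in one part. Hence there are no non-zero maps between the
images of different factors.
\end{rem}

\appendix
\section{The original statements}

We explain the differences from \cite{Kr2021}. Nothing here is used in
the proofs above.

\subsection*{Morphisms}
In \cite{Kr2021} our undefined products are set equal to $*$, and the
defining condition (2.1) for a morphism is stated for all pairs. It can
only be meant for pairs that concatenate, where it is our (M1). For
instance, the standard morphism $\sigma_3^1\colon\Si_3\to\Si_2$ sends
$s_0,s_2$ to $s_0,s_1$, although $s_0s_2=*\neq s_0s_1$.

Condition (M2) is implicit in \cite[Lemmas~7.1 and 7.2]{Kr2021}. Without
it, doubling all lengths would be an endomorphism of $\tilde\Si_1$, and
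no homological functor induces this map. The standard morphisms of
\cite{Kr2021} have lifts that omit an endpoint, identify two neighbours
(periodically in the cyclic case), or add a constant. So by
Lemma~\ref{le:lift} our morphisms between connected strings are exactly
the composites of standard morphisms. The closing ones are missing from
\cite[Lemma~7.2]{Kr2021}; they arise as composites
$\Si_m\to\Si_n\to\tilde\Si_{n+1}\to\tilde\Si_n$.

\subsection*{Functors}
Theorem~7.4 of \cite{Kr2021} uses all homological functors, up to
natural isomorphism. There are three obstructions, one for each change
in Theorem~\ref{th:all}.

(1) Homological functors are not closed under composition. The morphisms
$\Si_1\to\tilde\Si_2\to\tilde\Si_1$ with $s_0\mapsto s_0\mapsto s_0$
give homological functors, but their composite is closing. So we pass to
admissible functors, which between connected categories adds only the
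closing case.

(2) The codiagonal $\Si_1\amalg\Si_1\to\Si_1$ gives the functor
$(V,W)\mapsto V\oplus W$, which is faithful but not full. So the
condition has to be imposed on each connected factor separately.

(3) The autoequivalence $(V,\mu)\mapsto(V,\mu+\mu^2)$ of $\tilde\A_1$
fixes every object up to isomorphism. It does not commute with $t$ and
hence is not isomorphic to the identity. So a normalisation is needed.

\subsection*{Subobjects}
Theorems~6.6 and 8.4 of \cite{Kr2021} are stated for all subobjects.
However, the morphism $\Si_1\amalg\Si_1\to\Si_2$ with image
$\{*,s_0,s_1\}$ is injective and its image is not thick, contrary to
\cite[Lemma~6.5]{Kr2021}. So $\Si_2$ has more than $|\NC(3)|=5$
subobjects. Likewise, the closing morphism $\Si_1\to\tilde\Si_1$ shows
that $\tilde\Si_1$ has more than $|\NC^B(1)|=2$ subobjects. These
monomorphisms factor as
\[\Si_1\amalg\Si_1\lto\Si_3\lto\Si_2\qquad\text{and}\qquad
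\Si_1\lto\tilde\Si_2\lto\tilde\Si_1,\]
in each case a thick embedding followed by a standard morphism. So they
persist in any category of strings that contains those two kinds of
maps.

\begin{thebibliography}{99}

\bibitem{AR1968} I. Kr. Amdal and F. Ringdal, Cat\'egories
unis\'erielles, C. R. Acad. Sci. Paris S\'er. A-B {\bf 267} (1968),
A85--A87 and A247--A249.

\bibitem{Ch2026} Y. Cheng, Categorifications of noncrossing partitions
of type B and affine type A, arXiv:2611.00966.

\bibitem{Co1983} A. Connes, Cohomologie cyclique et foncteurs
$\mathrm{Ext}^n$, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 296}
(1983), 953--958.

\bibitem{Di2009} N. D. Dichev, Thick subcategories for quiver
representations, PhD thesis, Universit\"at Paderborn, 2009.

\bibitem{DJW2019} T. Dyckerhoff, G. Jasso and T. Walde, Simplicial
structures in higher Auslander--Reiten theory, Adv. Math. {\bf 355}
(2019), 106762.

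\bibitem{GL1991} W. Geigle and H. Lenzing, Perpendicular categories with
applications to representations and sheaves, J. Algebra {\bf 144}
(1991), 273--343.

\bibitem{GS2016} S. Gratz and G. Stevenson, On the graded dual numbers,
arcs, and non-crossing partitions of the integers, arXiv:1611.02070.

\bibitem{GZ2021} S. Gratz and A. Zvonareva, Lattices of t-structures and
thick subcategories for discrete cluster categories, arXiv:2110.08606.

\bibitem{HR2025} E. J. Hanson and N. Reading, Para-exceptional sequences
for tame hereditary algebras and McCammond--Sulway lattices,
arXiv:2510.16177.

\bibitem{HK2016} A. Hubery and H. Krause, A categorification of
non-crossing partitions, J. Eur. Math. Soc. {\bf 18} (2016), 2273--2313.

\bibitem{IT2009} C. Ingalls and H. Thomas, Noncrossing partitions and
representations of quivers, Compos. Math. {\bf 145} (2009), 1533--1562.

\bibitem{Kr2021} H. Krause, The category of finite strings,
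arXiv:2109.05745, version of 13 September 2021. The journal version,
Algebr. Comb. {\bf 6} (2023), 661--676, has not been compared.

\bibitem{Kr1972} G. Kreweras, Sur les partitions non crois\'ees d'un
cycle, Discrete Math. {\bf 1} (1972), 333--350.

\bibitem{MM1994} S. Mac Lane and I. Moerdijk, {\it Sheaves in geometry
and logic}, Universitext, Springer-Verlag, New York, 1994.

\bibitem{Ma2013} F. Marks, Universal localisations and tilting modules
for finite dimensional algebras, arXiv:1307.6496.

\bibitem{Re1997} V. Reiner, Non-crossing partitions for classical
reflection groups, Discrete Math. {\bf 177} (1997), 195--222.

\bibitem{Ri2016} C. M. Ringel, The Catalan combinatorics of the
hereditary Artin algebras, in {\it Recent developments in representation
theory}, 51--177, Contemp. Math., 673, Amer. Math. Soc., Providence, RI,
2016.

\end{thebibliography}
\end{document}
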